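# Irreducible components of three-dimensional tamely potentially crystalline deformation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge 11$. We determine the irreducible components of the potentially crystalline deformation rings of $G_{\mathbb Q_p}$ with Hodge–Tate weights $(2,1,0)$, for every residual representation and every tame inertial type other than the twists of two explicit types. Two lifts lie on the same component exactly when their ordinary characters agree modulo $p$. The key input is a normal resolution of these rings, which requires no genericity hypothesis.

## 1. Introduction

Patching reduces many questions about automorphic Galois representations to questions about the irreducible components of local deformation rings. In dimension two, Kisin [Ki3] described the components of flat deformation rings over totally ramified fields: the ordinary components are distinguished by a residual character, and the non-ordinary points lie on a single component. Two-dimensional rings of tame type were computed in [Sa, LHMM].

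In dimension three, Le, Le Hung, Levin and Morra [LLLM1, Theorem 1.1] studied the tamely potentially crystalline deformation rings of $G_{\mathbb Q_p}$ with weights $(2,1,0)$. For $10$-generic types, they proved that the generic fiber is connected and that the geometric Breuil–Mézard conjecture holds. The later papers [LLLM2, LLLM3, LLLM4] go much further, but all assume genericity. Bartlett, Le Hung and Levin [BLHL, Theorems 1.1 and 1.3] removed the hypothesis on the type from the Breuil–Mézard statement and proved that every component is potentially diagonalizable. Their argument passes to a ramified extension, so it does not decide which points lie on the same component over $\mathbb Q_p$.

We answer this question here. Connectedness fails without genericity, and the failure is accounted for entirely by ordinary characters.

***Results on local deformation spaces.*** Let $\bar\rho:G_{\mathbb Q_p}\to \mathrm{GL}_3(\mathbb F)$ be continuous and let $\tau$ be a tame inertial type. Let $R^\tau_{\bar\rho}$ be the framed potentially crystalline deformation ring of type $\tau$ and weights $(2,1,0)$.

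A $\overline{\mathbb Q}_p$-point $\rho$ of this ring has at most one subcharacter of weight $2$ and at most one quotient character of weight $0$. Let $\mathrm{ord}(\rho)$ be the pair of their reductions, with the symbol $\emptyset$ in place of a character that does not exist. Call $\tau$ *excluded* if it is a twist of $\omega_3\oplus\omega_3^p\oplus\omega_3^{p^2}$, or of its dual, by a power of $\omega$.

**Theorem 1.1.** *Let $p\geq 11$, let $\bar\rho$ be arbitrary, and let $\tau$ be a tame type which is not excluded.*

1. *Two points $\rho,\rho'$ lie on the same irreducible component of $\operatorname{Spec}(R^\tau_{\bar\rho}\otimes\overline{\mathbb Q}_p)$ if and only if $\mathrm{ord}(\rho)=\mathrm{ord}(\rho')$. In particular, all irreducible lifts lie on one component.*
2. *The normalization of $R^\tau_{\bar\rho}$ has reduced special fiber.*

**Corollary 1.2.** *Keep these hypotheses.*

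1. *If $\tau$ is cuspidal, or if $\bar\rho$ is absolutely irreducible, then $R^\tau_{\bar\rho}$ is zero or a domain.*
2. *Let $\tau=\omega^a\oplus\omega^b\oplus\omega^c$. Then $R^\tau_{\bar\rho}$ is zero or a domain for every $\bar\rho$ if and only if no two of $a,b,c$ differ by $\pm1$ or $\pm2$ modulo $p-1$.*
3. *If $\tau=1\oplus\omega^{-1}\oplus\omega^{-2}$ and $\bar\rho$ is unramified with distinct Frobenius eigenvalues, there are at least six components.*

For the excluded types we prove only the "only if" direction of Theorem 1.1(1). We do not treat $p<11$ or other base fields.

The proof follows Kisin's strategy and has three steps.

1. Resolve $R^\tau_{\bar\rho}$ by Kisin modules with an intermediate lattice.
2. Show that the monodromy condition on this resolution is determinantal, and deduce that the resolution is normal with reduced special fiber.
3. Find the connected components of its closed fiber.

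Intermediate lattices, and a truncated monodromy operator treated as an unknown, are used in [BLHL] to prove normality for the trivial type over ramified fields. We borrow both devices, together with the approximation of monodromy from [LLLM1, §5]. The main new points are the determinantal equations in the presence of descent data, and step (3).

***Overview of the paper.*** Section 2 constructs the resolution and §3 proves its normality. Section 4 studies its closed fiber, and §5 deduces the results above. One family of cuspidal types needs a further equation, which is supplied in §6.

### 1.1. Notation

The field $\mathbb F$ is a sufficiently large finite field, $\mathcal O=W(\mathbb F)$, and $c=p/(p-1)$. The cyclotomic character $\varepsilon$ has Hodge–Tate weight $1$. We write $\omega_n$ for a fundamental character of niveau $n$ or its Teichmüller lift, and $\omega=\omega_1$. Let $G_\infty$ be the absolute Galois group of $\mathbb Q_p((-p)^{1/p^\infty})$.

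Except in the proof of Corollary 1.2, we twist by $\varepsilon^{-1}$, so that the weights are $(1,0,-1)$. We put $R=R^\tau_{\bar\rho}$ and assume $R\ne0$. By [Ki2], $R$ has dimension $13$ and $R[1/p]$ is regular.

## 2. Kisin modules with descent datum

### 2.1. Filtered lattices

Put $e=p^6-1$, $K=\mathbb Q_{p^6}((-p)^{1/e})$, $v=u^e$ and $P=v+p$. Write $\tau=\bigoplus_{b=1}^3\omega_6^{-ex_b}$. The *exponents* $x_b\in\mathbb Z_{(p)}/\mathbb Z$ are permuted by multiplication by $p$. Let $m$ be the number of distinct exponents, and list their rational representatives as
$$\cdots<\xi_0<\xi_1<\cdots,\qquad \xi_{i+m}=\xi_i+1 .$$
Put $\xi_{ij}=\xi_j-\xi_i$. The numbers $\xi_{i,i+1}$ are the *gaps* of $\tau$.

A *filtered lattice* over a coefficient ring $B$ is a family of the form
$$M(r)=\bigoplus_b v^{\lceil r-x_b\rceil}B[[v]]e_b\qquad(r\in\mathbb Q).$$
Here the *weights* $x_b$ of the basis vectors represent the exponents. We put $M^i=M(\xi_i)$ and $\mathrm{gr}^iM=M^i/M^{i+1}$. An operator has *depth* at least $d$ on $M$ if it maps each $M(r)$ into $M(r+d)$. The linear operators of depth at least $d$ form $\mathfrak g_M(d)$. A basis defines a connection $\partial_M$ over $v\,d/dv$ by $\partial_M(v^je_b)=(j+x_b)v^je_b$.

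A *Kisin module* is a filtered lattice $M$ with a map $\varphi:M[1/v]\to M[1/(vP)]$, semilinear for $v\mapsto v^p$. We require that the $\varphi(e_b)$, with weights $px_b$, form a basis of a filtered lattice $N$ satisfying
$$PN\subset M\subset P^{-1}N,\qquad \det M^i=\det N^i.$$
This restates the usual notion with descent datum [CL]: a covariant Kisin module $\mathfrak M$ over $K$ gives $M(r)=(u^{\lceil er\rceil}\mathfrak M)^{\mathrm{Gal}(K/\mathbb Q_p)}$.

If $X$ has depth $d$ on $M$, then $\varphi(X)$ has depth $pd$ on $N$. When $p=0$ in $B$, depths on $M$ and on $N$ differ by at most $2$, and $\partial_N$ is the canonical connection killing the image of $\varphi$.

### 2.2. Kisin resolution

An *intermediate lattice* is a filtered lattice $L\subset M\cap N$ such that
$$\mathcal L^i=N^i/L^i\quad\text{and}\quad\mathcal K^i=M^i/L^i$$
are invertible $B$-modules killed by $P$. Let $l_i:\mathcal L^{i+1}\to\mathcal L^i$ and $k_i:\mathcal K^{i+1}\to\mathcal K^i$ be the natural maps. After choosing generators compatible with multiplication by $v$, we have $\prod_{i\bmod m}l_i=\prod_{i\bmod m}k_i=-p$.

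The pairs $(M,L)$ in the universal étale $\varphi$-module form a projective $R$-scheme ([Ki2, §1], [CL, §5]). Its generic fiber is $\operatorname{Spec}R[1/p]$, because there $M$ is unique and $L=M\cap N$. Let $Y$ be the closure of the generic fiber, and let $Y_0$ be the fiber of $Y$ over the closed point of $\operatorname{Spec}R$.

Fix $N$, and let $\mathbf M$ be the $\mathcal O$-scheme of diagrams $N\supset L\subset M$ as above. It is a two-step tower of Drinfeld local models [RZ, Chapter 3]. So it has relative dimension $4$ and is locally smooth over
$$\mathcal O[l_i,k_i]\big/\big(\textstyle\prod l_i+p,\ \prod k_i+p\big).\tag{2.1}$$
Let $\mathcal U\to\mathbf M_{\mathbb F}$ be the torsor of bases of $M$ modulo depth $1$, and let $\mathcal G$ be its structure group.

A basis identifies $M$ with the standard lattice whose Frobenius pullback is $N$, and so defines a Kisin module. Since $pd-2>d$ for $d\geq1$, successive approximation identifies the stack of triples $(M,\varphi,L)$ over $\mathbb F$ with $[\mathcal U/\mathcal G]$. Bases also lift along nilpotent thickenings. This gives the following standard statement.

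**Lemma 2.1.** *Let $y\in Y_0(\mathbb F)$. Let $R^{\mathrm{Kis}}$ be the deformation ring of its triple $(M,\varphi,L)$, together with a basis of the associated $G_\infty$-representation. Then $R^{\mathrm{Kis}}$ has dimension $14$ and is formally smooth over a completion of (2.1), with the invertible variables omitted.*

Let $x$ be an exponent with $px\equiv x$, and index graded pieces by their weights. Frobenius and a power of $v$ identify $\mathrm{gr}^xM$ with $\mathrm{gr}^xN$. The maps $P:N\to M$ and $P:M\to N$ then induce endomorphisms $U_x$ and $U'_x$ of $\mathrm{gr}^xM$. Let $\Theta(M)$ be the collection of their characteristic polynomials, as $x$ varies.

**Lemma 2.2.** *If $\rho$ specializes to $(M,L)\in Y_0$, then $\mathrm{ord}(\rho)$ and $\Theta(M)$ determine each other. For every tame $\tau$, the invariant $\mathrm{ord}$ is constant on geometric components of $\operatorname{Spec}R[1/p]$.*

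*Proof.* For $\rho$, the operators $U_x$ and $U_x'$ are $p\varphi$ and $p\varphi^{-1}$ on an isotypic part of $D_{\mathrm{cris}}(\rho|_{G_K})$. By weak admissibility, the slopes lie in $[-1,1]$ and the slope $-1$ occurs at most once. If it occurs, its line is weakly admissible and stable under the descent datum. So it occurs exactly when $\rho$ has a subcharacter of weight $1$.

The type of this subcharacter is a power of $\omega$. Its reduction is equivalent to the datum of $x$ and the nonzero eigenvalue of $U_x$ modulo $p$. The dual argument treats $U'_x$.

The coefficients of $\Theta$ are global functions on $Y$, so they lie in the normalization of $R$. Their reductions are therefore constant on components. ∎

If $m=1$, then $R$ is formally smooth by Fontaine–Laffaille theory [CHT, §2.4.1], and Theorem 1.1 follows. We assume $m\geq2$ from now on.

## 3. Monodromy and potentially crystalline deformation rings

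### 3.1. Monodromy condition

Let $B$ be $\mathcal O$-flat, and fix a basis of $M$. Over $B[1/p][[v]]$ there is a unique connection $\nabla$ such that $\nabla\varphi=p\varphi\nabla$ and $\nabla-\partial_M$ has positive depth. Write $\nabla=\partial_M+\widehat\Gamma/P$. Then $\widehat\Gamma$ is the unique solution of positive depth of
$$\widehat\Gamma=P(\partial_N+Z-\partial_M),\qquad Z=\frac{\varphi(\widehat\Gamma)}{1+v^p/p}.\tag{3.1}$$
Kisin's criterion says that $M[1/p]$ comes from a potentially crystalline representation if and only if $\nabla$ has a logarithmic pole on $M$ along $P=0$. That representation is then unique ([Ki1, Corollaries 1.3.15 and 2.1.14], [LLLM1, Theorem 5.1 and Proposition 5.3]).

Let $\Gamma$ be the sum of the terms of $\widehat\Gamma$ of depth less than $1$. Choose $g\in G_{K(\mu_{p^\infty})}$ such that $g(v)/v=1+z$ generates $\mathbb Z_p(1)\subset\mathbb C_p^\flat$. Then $g$ and $G_\infty$ topologically generate $G_{\mathbb Q_p}$. Let $t$ be $\log(1+z)$ truncated below degree $p$. It has $v$-adic valuation $c$.

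**Lemma 3.1.** *Let $y\in Y_0(\mathbb F)$.*

1. *The matrix $\Gamma$ has coefficients in $\widehat{\mathcal O}_{Y,y}$.*
2. *Over an Artinian quotient of $\widehat{\mathcal O}_{Y,y}/p$, put $\nabla=\partial_N+\varphi(\Gamma)$. Then $g\equiv\sum_{n<p}t^n\nabla^n/n!$ modulo depth $p$ on $N$.*
3. *In characteristic $p$, two $\varphi$-equivariant actions of $g$ are equal if they agree modulo depth $d$ on $N$ for some $d>2c$.*

*Proof.* We use Liu's theorem [Liu, §§3.5 and 5.1], which applies to a lattice in a crystalline representation with weights in an interval of length at most $p-2$. It says that the Breuil module $S\otimes\varphi^*\mathfrak M$ is stable under monodromy, and that $g$ acts by $\exp(\log[1+z]\,\nabla)$ after tensoring with $A_{\mathrm{cris}}$.

Elements of Breuil's ring $S$ have integral coefficients in $u$-degrees below $pe$. Moreover $A_{\mathrm{cris}}/(p,\mathrm{Fil}^p)=\mathcal O_{\mathbb C_p^\flat}/v^p$. This proves (1) and (2) on every finite flat quotient of $\widehat{\mathcal O}_{Y,y}$. That ring is reduced and flat, so by Chevalley's lemma each Artinian quotient factors through a finite flat one. Both assertions follow.

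In (3), the actions agree modulo depth $d-2$ on $M$, hence modulo depth $p(d-2)$ on $N$. Iterating this improvement proves the claim. ∎

We next treat $\Gamma$ as an unknown.

**Lemma 3.2.** *Let $B$ be flat and $p$-adically complete. Let $\Gamma$ be any matrix over $B$ whose terms have depth in $(0,1)$. There is a unique $\widehat\Gamma=\Gamma+\Gamma'$, with $\Gamma'$ of depth at least $1$, which satisfies (3.1) in depths at least $1$. The resulting $Z$ has a well-defined class modulo $Pv\,\mathfrak g_N(0)$, represented by an element of $\varphi(\Gamma)+p^{p-3}v\,\mathfrak g_N(0)$.*

*Proof.* The equation for $\Gamma'$ is a $v$-adic contraction, which gives existence and uniqueness. We claim that its iteration preserves the condition $\Gamma'\in p^{-2}\mathfrak g_M(1)[[v/p]]$. This condition implies
$$Z-\varphi(\Gamma)\in p^{-2}v^p\,\mathfrak g_N(0)[[v^p/p]],$$
so $Z\in\mathfrak g_N(0)[[v/p]]$. Hence $P^2(\partial_N+Z-\partial_M)$ lies in $\mathfrak g_M(0)[[v/p]]$. Since $P/p$ is a unit of $B[[v/p]]$, the right side of (3.1) lies in $p^{-1}\mathfrak g_M(0)[[v/p]]$. Its part of depth at least $1$ therefore satisfies the condition again.

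The last assertion follows from the displayed estimate and $v^p\equiv p^{p-1}v \pmod{Pv}$. ∎

Let $B$ be obtained from $R^{\mathrm{Kis}}$ by adjoining the entries of $\Gamma$ as formal variables, centered at their values at $y$. Put $\nabla=\partial_N+Z$, using the representative from Lemma 3.2. Define
$$h_i:\mathcal K^i\to\mathcal L^{i+1},\qquad h_i(w)=(\nabla-\xi_i)(Pw).$$
These are well-defined linear maps, because $(\nabla-\xi_i)N^i\subset N^{i+1}$ and $PN\subset L$. They satisfy
$$l_{i+1}h_{i+1}=k_ih_i.\tag{3.2}$$
For $w\in M^i$ we have
$$P(\nabla-\partial_M)w=(\nabla-\xi_i)(Pw)-vw-P(\partial_M-\xi_i)w.$$
So $P(\nabla-\partial_M)$ has positive depth on $M$ wherever all $h_i$ vanish. Let $R^\sharp$ be the quotient of $B$ by the equations
$$h_i=0\quad(i\bmod m),\qquad \Gamma\equiv P(\nabla-\partial_M)\pmod{\mathfrak g_M(1)}.\tag{3.3}$$

These equations hold on $\widehat{\mathcal O}_{Y,y}$, by Kisin's criterion and flatness. The resulting map $R^\sharp\to\widehat{\mathcal O}_{Y,y}$ is surjective, since parts (2) and (3) of Lemma 3.1 show that it is injective on tangent spaces.

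**Theorem 3.3.** *Suppose that all gaps of $\tau$ are $p$-adic units. Then $R^\sharp\cong\widehat{\mathcal O}_{Y,y}$. The scheme $Y$ is normal and Cohen–Macaulay, with reduced special fiber.*

### 3.2. The special fiber

Stratify $\mathbf M_{\overline{\mathbb F}}$ by the vanishing of the $l_i$ and $k_i$. Note that $l_i=0$ means $N^{i+1}\subset L^i$, and $k_i=0$ means $M^{i+1}\subset L^i$. On a four-dimensional stratum, exactly one $l_i$ and one $k_i$ vanish.

**Proposition 3.4.** *Suppose that all gaps are units, and fix $\Gamma$ over $\overline{\mathbb F}$. The subscheme $h=0$ contains no stratum of dimension at least $3$. Its intersection with each four-dimensional stratum is a reduced divisor or is empty.*

*Proof.* Terms of $Z$ of depth greater than $1$ do not affect $h$.

First let $m=3$. Let $\epsilon_i$ be the basis vector of $N$ of weight $\xi_i$, with $\epsilon_{i+3}=v\epsilon_i$. Write $\nabla\epsilon_i=\xi_i\epsilon_i+\sum_{j>i}n_{ij}\epsilon_j$. After shifting indices, there are two cases.

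*Case I: $l_0=0$ and $l_1l_2\neq0$.* Then $L^0=N^1$, and $L$ has a basis
$$\epsilon_0'=\epsilon_3,\qquad\epsilon_1'=\epsilon_1+x\epsilon_3,\qquad\epsilon_2'=\epsilon_2+y\epsilon_3 .$$
By (3.2), the ideal is generated by $h_0$. Let $\sum w_j\epsilon'_j$ span the line $vM^0/vL^0\subset L^0/vL^0$. Then
$$h_0=w_0+w_1(\xi_{13}x+n_{13}-n_{12}y)+w_2(\xi_{23}y+n_{23}).\tag{3.4}$$
Let $b\in\{0,1,2\}$ be the largest index with $k_b=0$. On the stratum, $w_j=0$ for $j<b$, and the remaining $w_j$ are general. Since $\xi_{23}\ne0$, the function (3.4) is nonzero.

On a four-dimensional stratum we may take $w_b=1$. Then $x$, $y$ and the $w_j$ with $j>b$ are among the affine coordinates. The polynomial (3.4) has degree at most one in each of them, so it is squarefree.

*Case II: $l_0=l_1=0$, and $k_b$ is the only other vanishing parameter.* Now $L$ has basis $\epsilon'_0=\epsilon_1$, $\epsilon'_1=\epsilon_3$, $\epsilon_2'=\epsilon_2+y\epsilon_3$. The line $vM^b/vL^b$ is spanned by $\epsilon'_b+x'\epsilon'_{b+1}+y'\epsilon'_{b+2}$. For $b=0,1,2$ respectively, $h_b$ equals
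$$\xi_{01},\qquad \xi_{13}+x'(\xi_{23}y+n_{23}),\qquad\xi_{23}y+n_{23}.\tag{3.5}$$
None of these is identically zero.

Now let $m=2$. The exponents lie in $\frac1{p-1}\mathbb Z$, so $Z$ has depth greater than $1$. Use the basis to split $N$ into its graded pieces $W_i$.

Suppose $l_0=0\ne l_1$. Then $L^0$ is defined by a nonzero $\lambda_0\in W_0^*$. The lattice $L^1$ is defined by $\lambda(w_1+vw_2)=\lambda_1(w_1)+\lambda_0(w_2)$, where $\lambda_1\in W_1^*$ is arbitrary. If $w_0+w_1+vw_2$ spans $vM^0/vL^0$, then
$$h_0=\lambda(w_1+vw_2)-\xi_{12}\lambda_1(w_1).$$
If $k_1\neq0$, the first term is a free coordinate. If $k_1=0$, the first term vanishes and the second is a nonzero bilinear form.

Finally, suppose that $l_0=l_1=0$ and that $k_b$ is the only vanishing $k_i$. Then $N^{b+1}\subset L^b$. The map $h_b$ is $\xi_{b,b+1}$ times a nonzero linear form in the $W_{b+1}$-component of a general vector of $L^b$. It is therefore nonzero. ∎

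**Proposition 3.5.** *If all gaps are units, then $R^\sharp/p$ has dimension $12$ and is generically reduced.*

*Proof.* The equations (3.3) define a finite type scheme $\mathcal Z$ over $\mathcal U$. We must show that it has dimension $3+\dim\mathcal G$ and is generically smooth. The determinantal description in §3.3 gives this number as a lower bound for the dimension of every component.

The terms of depth $d$ in $v(\nabla-\partial_M)$ involve only entries of $\Gamma$ of depth at most $(d+1)/p$. The $h_i$ involve only entries of depth less than $1/p$. So we may successively eliminate all entries of depth greater than $1/(p-1)$.

Choose the weights of the basis in an interval of length less than $1$ that omits a largest gap. The remaining entries $n_1,\dots,n_r$ are then constant, strictly triangular entries. Let $\mathcal Y\subset\mathcal U\times\mathbb A^r$ be defined by $h=0$. Then $\mathcal Z\subset\mathcal Y$ is given by equations $n_j=f_j$.

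Two groups act on $\mathcal Y$ and fix the $n_j$.

- The diagonal torus rescales the basis of $M$. It multiplies each $f_j$ by the corresponding root.
- The substitution $v\mapsto sv$, fixing the basis $\varphi(e_b)$ of $N$, commutes with $\nabla$. It multiplies every $f_j$ by $s^{-1}$.

Together they rescale the $f_j$ independently. It therefore suffices to consider the scheme
$$\mathcal Z^+=\{n_j=t_jf_j\}\subset\mathcal Y\times\mathbb G_m^r,$$
whose expected dimension is $3+r+\dim\mathcal G$.

Take a component of $\mathcal Z^+$, and let $J$ be the set of $j$ such that $n_j$ vanishes on it. For $j\notin J$, the coordinate $t_j$ is generically determined by the point of $\mathcal Y$. By Proposition 3.4, the component therefore has at most the expected dimension. Hence it has exactly that dimension, and it dominates $C\times\mathbb G_m^J$ for some component $C$ of $\mathcal Y\cap\{n_J=0\}$.

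At a general point of $C$, the scheme $\mathcal Y$ is smooth and the $n_j$, $j\in J$, are part of a coordinate system. For $j\in J$, the function $f_j$ vanishes on $C$, so $f_j=\sum_{j'\in J}a_{jj'}n_{j'}$ near that point. The Jacobian $\det(1-(t_ja_{jj'}))$ is a polynomial in the $t_j$ with constant term $1$. Thus $\mathcal Z^+$ is generically smooth along the component. ∎

### 3.3. Proof of Theorem 3.3

By Lemma 2.1, $B=B'/(f)$, where $B'$ is regular and $f=\prod l_i-\prod k_i$. The relations (3.2) read $Qh=0$ for an $m\times m$ matrix $Q$ with determinant $\pm f$. Since $f$ is a nonzerodivisor, $h=\operatorname{adj}(Q)q$ for some column vector $q$. Hence $B/(h)$ is defined in $B'$ by the maximal minors of the $m\times(m+1)$ matrix $(Q\mid q)$.

The minimal primes of such an ideal have height at most $2$. If the height is $2$, the quotient is Cohen–Macaulay [Ei, Theorem 18.18]. The remaining equations in (3.3) are as many as the entries of $\Gamma$. The dimension in Proposition 3.5 therefore forces the height to be $2$, and forces these equations and $p$ to form a regular sequence. So $R^\sharp$ is flat and Cohen–Macaulay of dimension $13$, with reduced special fiber. In particular, $\operatorname{Spec}\widehat{\mathcal O}_{Y,y}$ is a union of its irreducible components.

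Let $x$ be a closed point of $\operatorname{Spec}\widehat{\mathcal O}_{Y,y}[1/p]$. Over any Artinian neighborhood of $x$ in $\operatorname{Spec}R^\sharp[1/p]$, equation (3.1) holds in all depths, and $h=0$ says that $\nabla$ has a logarithmic pole. By Kisin's criterion, the $G_\infty$-representation extends uniquely to a potentially crystalline deformation of the representation at $x$. This deformation determines $M$, $L$ and $\Gamma$. So the two rings have the same completion at $x$.

A Cohen–Macaulay local ring is connected in codimension one [Ei, Theorem 18.12]. If $R^\sharp$ had further components, one of them would meet $\operatorname{Spec}\widehat{\mathcal O}_{Y,y}$ at a prime of height one. We have just excluded such a prime in the generic fiber. In the special fiber it is excluded because $R^\sharp/p$ is reduced. Thus $R^\sharp=\widehat{\mathcal O}_{Y,y}$, and normality follows from Serre's criterion. ∎

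## 4. Kisin varieties

### 4.1. The closed fiber of the resolution

We work over $\overline{\mathbb F}$, inside the étale $\varphi$-module $\mathcal M$ of $\bar\rho$. The following is the usual estimate for Kisin varieties (compare [LLLM1, Theorem 3.2]).

**Lemma 4.1.** *Any two Kisin lattices in $\mathcal M$ satisfy $M(r)\subset M'(r-\frac2{p-1})$ for all $r$. In particular, $M^i=M'^i$ whenever $\xi_{i-1,i}>\frac2{p-1}$.*

*Proof.* Let $D$ be minimal with $M(r)\subset M'(r-D)$ for all $r$. The corresponding constant for $N$ and $N'$ is $pD$. The height condition gives $pD\le D+2$. ∎

Fix a point $(M_0,L_0)\in Y_0$. Let $\Gamma_0$ be its matrix $\Gamma$, and put $\nabla=\partial_{N_0}+\varphi(\Gamma_0)$. Let $\mathcal V$ be the reduced projective variety of Kisin lattices on which $v\nabla$ has positive depth.

For $M\in\mathcal V$, let $\Gamma_M$ be the part of $v(\nabla-\partial_M)$ of depth less than $1$. By Lemma 4.1, $\Gamma_M-\Gamma_0$ has depth at least $1-\frac4{p-1}$ on $M$. Therefore
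$$\nabla\equiv\partial_N+\varphi(\Gamma_M)\quad\text{modulo depth }p-4c\text{ on }N.\tag{4.1}$$
Let $\widetilde{\mathcal V}$ be the reduced variety of pairs $(M,L)$ with $M\in\mathcal V$ and $h=0$.

**Proposition 4.2.** *If all gaps are units, then $Y_0$ is, as a set, open and closed in $\widetilde{\mathcal V}$.*

*Proof.* Let $y=(M,L)\in Y_0$ have connection $\nabla_y$. By Lemma 3.1(2), the truncated logarithm of $g$ is congruent to $t\nabla_y$ modulo depth $p$ on $N$. It is also congruent to $t\nabla$ modulo depth $p$ on $N_0$. Depths on $N$ and $N_0$ differ by at most $4c$. So $\nabla-\nabla_y$ has depth at least $p-5c>2$ on $N$, and $y\in\widetilde{\mathcal V}$. The subset $Y_0$ is closed because it is projective.

Consider an Artinian point of $\widetilde{\mathcal V}$ centered at $y$. By (4.1), it satisfies (3.3) with $\Gamma=\Gamma_M$. By Theorem 3.3, it gives a point of $Y$, and hence a deformation of $\bar\rho$ that is constant on $G_\infty$. The actions of $g$ in this deformation and in the constant deformation agree modulo depth $p-4c>2c$ on $N$. By Lemma 3.1(3) they coincide. So the Artinian point lies in $Y_0$, which proves openness. ∎

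**Proposition 4.3.** *The fibers of $\widetilde{\mathcal V}\to\mathcal V$ are nonempty and connected.*

*Proof.* We must choose $L^i$ of colength one in $M^i$ and in $N^i$. It must contain both $L^{i+1}$ and $\Sigma^i=(\nabla-\xi_{i-1})(vM^{i-1})$.

If $M^i\ne N^i$, then $L^i=M^i\cap N^i$ is forced, and it satisfies both conditions. If this happens for some $i$, choose the other $L^i$ successively in decreasing order. Each is a plane in $M^i/vM^i$ containing the images of $L^{i+1}$ and $\Sigma^i$. So the choices at each step form a projective space. This space is nonempty, for the following reasons.

- If $M^{i+1}=N^{i+1}$, both images lie in $N^{i+1}$.
- If $M^{i+1}\ne N^{i+1}$ and $m=3$, each image has dimension at most one.
- If $M^{i+1}\ne N^{i+1}$ and $m=2$, the image of $\Sigma^i$ has dimension at most two. It contains the image of $L^{i+1}$, since $\nabla-\xi_{i-1}$ is the identity on $\mathrm{gr}^{i+1}N$.

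It remains to treat $M=N$. The condition on $\Sigma^i$ then reads $N^{i+m-1}\subset L^i$. For $m=2$, the solutions form a projective line. For $m=3$, the chain condition says that $L^i\neq N^{i+1}$ for at most one $i$ modulo $3$. The solutions then form three lines through a point. ∎

### 4.2. Connected components

**Proposition 4.4.** *If $\tau$ is not excluded, every nonempty level set of $\Theta$ in $\mathcal V$ is connected.*

*Proof.* Choose representatives $x_1\geq x_2\geq x_3>x_1-1$ of the exponents, with $x_3$ the right endpoint of a largest gap. By Lemma 4.1, the lattice $\Lambda=M(x_3)$ is independent of $M$. Write $\Lambda=V[[v]]$, so that $M$ corresponds to a flag in $V$.

Let $A=\sum A_dv^d$ be the matrix of $\varphi$, and write $A^{-1}=\sum A'_dv^d$. Let $\sigma$ be the endomorphism of $V$ induced by $v\nabla$. Write $px_b=\delta_b+x_{\pi b}$, with $\delta_b\in\mathbb Z$ and $\pi\in S_3$. Then $\delta_1\geq\delta_2\geq\delta_3$.

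Suppose first that $m=2$. Then we may take $\pi=1$, and by duality the flag is a line $\ell$. The conditions on $\ell$ are linear, except that $\ell$ must be stable under $A_{\delta_1-1}$ and $A'_{-\delta_2-1}$. Their eigenvalues on $\ell$ are determined by $U_{x_1}$ and by the trace of $U'_{x_2}$. So each level set is a projective space.

Now let $m=3$, and write the flag as $F_1=\ell\subset F_2=H$. If $\delta_b=\delta_{b+1}$, then $\pi b<\pi(b+1)$. The variety $\mathcal V$ is defined by the following conditions, for $b=1,2,3$:
$$\begin{gathered}
A_dF_b=0\ \ (d<\delta_b-1),\qquad A_{\delta_b-1}F_b\subset F_{\pi b},\\
A'_dV\subset F_{b-1}\ \ (d<-\delta_b-1),\qquad A'_{-\delta_b-1}F_{\pi b-1}\subset F_{b-1},\\
\sigma F_b\subset F_{b-1}.
\end{gathered}\tag{4.2}$$
If $\pi b=b$, then $U_{x_b}$ and $U'_{x_b}$ are the eigenvalues of $A_{\delta_b-1}$ and $A'_{-\delta_b-1}$ on $F_b/F_{b-1}$.

*Step 1: the nonlinear conditions.* On a level set, every condition in (4.2) asking that $\ell$ or $H$ be stable has a prescribed eigenvalue, and so becomes linear. When $\pi2=2$, this uses the trace, together with $A_{\delta_2-1}\ell=0$ and its dual. Let $S$ be the resulting locus. Since $\Theta$ is locally constant on $\mathcal V$, it suffices to prove that $S$ is connected. Two kinds of nonlinear condition remain.

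(a) $TH\subset\ell$, where we also know $T\ell=0$ or $TV\subset H$. This occurs for $T=\sigma$, for $T=A_{\delta_2-1}$ if $\pi2=1$, and for $T=A'_{-\delta_2-1}$ if $\pi2=3$.

(b) $X\ell\subset H$. This occurs if $\pi1=2$, with $X=A_{\delta_1-1}$, or dually if $\pi3=2$.

If all flags in $S$ share their line, or all share their plane, then $S$ is a projective space. Otherwise $S$ contains two flags with different lines and different planes.

A nonzero $T$ in (a) then has rank one, and each flag satisfies $H=\ker T$ or $\ell=\operatorname{im}T$. Both alternatives occur, so $T^2=0$. Thus (a) is equivalent to the linear conditions $\ell\subset\ker T$ and $H\supset\operatorname{im}T$.

*Step 2: reduction to one incidence.* All conditions other than (b) now read $\ell\subset W$ and $H\supset W'$, where $\dim W\geq2$ and $\dim W'\leq1$.

If $W=V$, then $S$ maps onto the space of planes containing $W'$, with projective spaces as fibers. So $S$ is connected. The case $W'=0$ is dual.

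We may therefore assume that $W$ is a plane and $W'$ is a line. The linear conditions then define a connected curve. If $W'\subset W$, this curve consists of two lines meeting at the flag $(W',W)$, and (b) is linear on each of them. So it suffices to show that (b) is absent or automatic, or that
$$W'\subset W\quad\text{and}\quad XW'\subset W.\tag{4.3}$$
The first inclusion holds whenever some $T$ in (a) is nonzero.

*Step 3: verification.* By duality assume $\pi1=2$, so that $(\pi1,\pi2,\pi3)$ is $(2,1,3)$ or $(2,3,1)$. Rescale $A$ by a power of $v$, so that $\delta=(a,0,-a')$.

Apply (4.2) to our two flags. It shows that $A$ and $A^{-1}$ have at most simple poles. Put $G=A_{-1}$ and $G'=A'_{-1}$. Comparing elementary divisors and expanding $AA^{-1}=A^{-1}A=1$ gives
$$\operatorname{rk}G'-\operatorname{rk}G=a-a',\qquad GG'=G'G=0,\qquad A_0G'+GA'_0=0.$$
The two flags also show that $a\geq2$ forces $a=2$ and $\operatorname{rk}G'\geq2$. Dually, $a'\geq2$ forces $a'=2$ and $\operatorname{rk}G\geq2$.

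Suppose $\pi=(2,1,3)$, and let $\lambda$ be a linear form with kernel $H$. Then $\lambda A^{-1}=v^{a'-1}(\alpha\lambda+O(v))$, where $\alpha=U'_{x_3}$. Since $\lambda A^{-1}A\ell=0$, we get $\alpha\lambda(X\ell)=0$. So (b) is automatic if $\alpha\ne0$.

If $\alpha=0$, or if $\pi=(2,3,1)$, then $\operatorname{im}G'\subset W'$. Hence $\operatorname{rk}G'\le1$ and $a\leq1$. Four cases remain.

- **$G=G'=0$.** Then $\varphi(\Lambda)$ spans a multiple of $\Lambda$, so $\nabla$ preserves $\Lambda$ and $\sigma=0$. Thus $W=V$, which was treated above.
- **$a=1$, $G=0$, $G'\neq0$.** Then $a'=0$, $X=A_0$ and $W'=\operatorname{im}G'$, so $XW'=0$. Only $\sigma$ can impose a linear condition on $\ell$. Hence $\sigma\ne0$, and (4.3) holds.
- **$a=1$, $G\neq0$.** Then $W=\ker G$, $a'=1$ and $W'=\operatorname{im}G'\subset W$. Moreover $XW'\subset\operatorname{im}G\subset\ker G'$. If $\pi2=1$, condition (a) gives $\operatorname{im}G\subset W$. If $\pi2=3$, it gives $\ker G'=W$. So (4.3) holds.
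- **$a=0$.** Then $\pi=(2,3,1)$ and $X=G$. If $a'=1$, the gaps are proportional to $(1,p,p^2)$ and $\tau$ is excluded. So $a'=2$, $G'=0$ and $W'=\operatorname{im}A'_0$, which gives $XW'=0$. As in the second case, $\sigma\ne0$ and (4.3) holds. ∎

## 5. Applications

*Proof of Theorem 1.1 when all gaps are units.* By Theorem 3.3, $Y$ is flat with geometrically reduced special fiber. This remains true after any finite extension of $\mathcal O$. As in [Ki3, Corollary 2.4.10], specialization is then a bijection from the geometric connected components of $\operatorname{Spec}R[1/p]$ to those of $Y_0$. The former are the geometric irreducible components, since $R[1/p]$ is regular.

By Propositions 4.2, 4.3 and 4.4, distinct connected components of $Y_0$ have distinct values of $\Theta$. Lemma 2.2 now proves (1).

The normalization of $R$ is $H^0(Y,\mathcal O_Y)$. Its reduction embeds in the reduced ring $H^0(Y_{\mathbb F},\mathcal O_{Y_{\mathbb F}})$, which proves (2). ∎

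The remaining types are treated in §6.

*Proof of Corollary 1.2.* In (1), every point has $\mathrm{ord}=(\emptyset,\emptyset)$.

For (2), suppose first that the stated condition holds. Then every gap exceeds $2/(p-1)$. By Lemma 4.1 there is only one Kisin lattice, so $\mathrm{ord}$ is constant.

Conversely, suppose $a-b\equiv d\in\{1,2\}$. Let $\mu_1,\mu_2$ be unramified characters with distinct reductions, and consider
$$\omega^a\mu_1\oplus\omega^b\varepsilon^d\mu_2\oplus\omega^c\varepsilon^{3-d}.$$
Exchanging $\mu_1$ and $\mu_2$ preserves the type, the weights and the isomorphism class of the reduction. It changes $\mathrm{ord}$.

In (3), lift the three characters of $\bar\rho$ to unramified characters $\mu_i$. Their six orderings give lifts $\mu_1\oplus\omega^{-1}\varepsilon\mu_2\oplus\omega^{-2}\varepsilon^2\mu_3$ with six different values of $\mathrm{ord}$. ∎

## 6. The types with a gap divisible by $p$

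Suppose that some gap equals $p\gamma$ with $\gamma\in\mathbb Z_{(p)}$. Multiplication by $p$ is injective on $\mathbb Z_{(p)}/\mathbb Z$ and permutes the exponents. So two exponents bound an arc of length $\gamma$. This arc is a gap, since its image contains no further exponent.

Multiplication by $p$ thus carries one gap to a different one. Hence $m=3$, and the exponents are permuted cyclically. Theorem 1.1 is invariant under duality, so we may assume
$$\xi_{01}=\gamma=\frac{\kappa}{p^2+p+1},\qquad\xi_{12}=p\gamma,\qquad1\leq\kappa\leq p .$$
The values $\kappa=1$ and $\kappa=p$ give the excluded types, so let $2\le\kappa\le p-1$. Then $\xi_{12}$ and its translates are the only nonunits among the $\xi_{ij}$ with $0<j-i<3$.

### 6.1. A refined equation

Index the bases $e_i$ of $M$ and $\epsilon_i$ of $N$ by $\mathbb Z$, as in §3.2. Up to a common power of $v$, we have $\epsilon_1=\varphi(e_0)$ and $\epsilon_2=\varphi(e_1)$. Let $n$ be the coefficient of $e_1$ in $\Gamma e_0$. The only term of $Z$ of depth less than $1$ is $\epsilon_1\mapsto n\epsilon_2$.

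Replace the unknown $n$ by an unknown $\nu\in\operatorname{Hom}(\mathrm{gr}^1M,\mathrm{gr}^1L)$, and let $n$ be its composite with $\mathrm{gr}^1L\to\mathrm{gr}^1M$. Thus $n=k_1\nu$ up to a unit. Replace the equation for $n$ in (3.3) by the stronger equation
$$\nu(e_1)=(\nabla-\xi_0)(Pe_0)\quad\text{in }\mathrm{gr}^1L.\tag{6.1}$$

Let $w\in M^1$. Write $Pw\equiv w_1\epsilon_1+w_2\epsilon_2\pmod{N^3}$, and let $w_0\epsilon_1$ be the image of $\nu(w)$ in $\mathrm{gr}^1N$. Then $nw_1=pw_0$, so
$$(\nabla-\xi_1)(Pw)\equiv p\theta\pmod{N^3},\qquad\theta=(w_0+\gamma w_2)\epsilon_2 .$$
Define
$$h'(w)=(\nabla-\xi_1)(Pw)-P\theta\in\mathcal L^3 .$$
We have $l_2h'=h_1$, and $l_2$ is a nonzerodivisor in $B$. Hence $h'$ factors through $\mathcal K^1$, we have $h_2=k_1h'$, and
$$l_1l_2h'=k_0h_0,\qquad l_0h_0=k_1k_2h'.\tag{6.2}$$
Redefine $R^\sharp$ using $h'=h_0=0$ in place of $h=0$. These equations hold on $Y$ by flatness, with $\nu$ defined by (6.1).

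When (6.1) holds, the class of $\theta$ in $\mathrm{gr}^2N$ is independent of the basis. Indeed, replacing $e_0$ by $e_0+be_1$ adds $b\gamma w_1$ to $w_0$ and subtracts $bw_1$ from $w_2$. Diagonal changes of basis and changes of greater depth also leave the class unchanged. So $h'$ is then a canonical section of $\operatorname{Hom}(\mathcal K^1,\mathcal L^3)$.

**Proposition 6.1.** *The conclusions of Theorem 3.3 hold with this definition of $R^\sharp$.*

*Proof.* The relations (6.2) have the determinantal form used in §3.3, now with a $2\times2$ matrix. So we need only establish Proposition 3.5.

Any sum of two gaps exceeds $1/(p-1)$. Hence at most two unknowns remain after elimination, and the diagonal torus rescales the corresponding $f_j$ independently. The proof of Proposition 3.5 then applies, once Proposition 3.4 is checked for the new equations, both at $\nu=0$ and for general $\nu$.

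Away from $C=\{l_2=k_1=0\}$, the ideal of equations is unchanged. The expressions (3.4) and (3.5) remain nonzero on all strata not contained in $C$, so the previous proof applies there.

On the open stratum of $C$, one affine coordinate changes $vw$ by multiples of $v\epsilon_2$. This changes $h'(w)$ by the same multiple of the class of $v\epsilon_2$ in $\mathcal L^3$. That class is nonzero because $l_0l_1\neq0$. So $h'=0$ is smooth there.

It remains to show that $h'$ does not vanish identically on any of the four boundary divisors of $C$. It is enough to do this at $\nu=0$. Consider the following two points of $C$. Both have $M^0=N^0$, $M^2=L^1=N^2$ and $L^2=N^3$.

- Take $L^0=N^1$ and $M^1=\langle\epsilon_0\rangle+N^2$. Then $l_0=l_1=k_2=0$ and $h'=\xi_{13}\neq0$.
- Take $L^0=M^1=\langle\epsilon_0+\epsilon_1\rangle+N^2$. Then $k_0=0$ and $h'=\xi_{34}\neq0$.

Each boundary divisor contains one of these points. ∎

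### 6.2. Connectedness

Let $S'\subset\widetilde{\mathcal V}$ be the zero locus of $h'$. By Proposition 6.1 and the proof of Proposition 4.2, $Y_0$ is open and closed in $S'$. No exponent is fixed by $p$, so $\Theta$ is trivial. By Propositions 4.3 and 4.4, $\widetilde{\mathcal V}$ is connected.

**Proposition 6.2.** *The variety $S'$ is connected.*

*Proof.* Let $E=\{l_2=k_1=0\}\subset\widetilde{\mathcal V}$. Since $l_2h'=k_1h'=0$ on $\widetilde{\mathcal V}$, we have $\widetilde{\mathcal V}=S'\cup E$.

On $E$ we have $L^1=M^2$, $L^2=N^3$ and $n=0$. In particular, $(\nabla-\xi_1)N^1\subset N^3$. Consider the proper map on $E$ given by $(M,L)\mapsto(M^0,M^2)$, and let $Q$ be one of its fibers. The lattices $N^1$ and $N^3$ are constant on $Q$.

We claim that $M^1/M^2$ may be any line in $M^0/M^2$. Likewise $L^0$ may be any lattice containing $M^2$ and of colength one in both $M^0$ and $N^0$. For all such choices, $(\nabla-\xi_1)N^1\subset N^3$ gives
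$$(\nabla-\xi_0)M^3\subset M^2=L^1,\qquad(\nabla-\xi_1)vM^1\subset N^3=L^2,\qquad(\nabla-\xi_2)vM^2\subset L^3 .$$
So $h=0$, which proves the claim.

Thus $Q$ is $\mathbb P^1$ if $M^0\neq N^0$, and $\mathbb P^1\times\mathbb P^1$ otherwise. On $Q$, the bundle $\mathcal K^1=M^1/M^2$ is the tautological subbundle on the first factor. The bundle $\mathcal L^3\cong N^0/L^0$ is the tautological quotient on the second factor, when that factor is present. So $h'|_Q$ is a section of $\mathcal O(1)$ or of $\mathcal O(1,1)$. Its zero locus is nonempty and connected.

It follows that every connected component of $E$ meets $S'$ in a nonempty connected set. A disconnection of $S'$ would therefore extend to a disconnection of $\widetilde{\mathcal V}=S'\cup E$, which is impossible. ∎

Hence $Y_0$ is connected. The argument of §5 shows that $R[1/p]$ is geometrically connected and that the normalization of $R$ has reduced special fiber. This completes the proof of Theorem 1.1.
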